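# The largest holes of a Brownian porous medium, down to the local scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman and den Hollander proved a large deviation principle for the largest capacity of a component of the complement of a Wiener sausage on $\mathbb T^d$, $d\ge3$. They assumed that the radius $\rho$ satisfies $(\log t)^{2/d}\ll t\rho^{d-2}\ll\log t$. We show that the lower restriction can be replaced by $t\rho^{d-2}\to\infty$, and that this condition is necessary. In the new range we also find the order of the second term. The main tool is a deterministic theorem which approximates a connected set in capacity by a set whose entropy is linear in that capacity. We also prove two conjectures from their paper. One concerns the principal eigenvalue of $\mathbb T^3$ minus a Brownian path, and the other the capacity of vacant clusters of random interlacements.

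## 1. Introduction

Fix $d\ge3$. Let $W$ be Brownian motion on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with generator $\frac12\Delta$. Let $W_\rho[0,t]$ be the closed $\rho$-neighbourhood of $W[0,t]$, where $\rho=\rho(t)\ge0$, and put $\Omega=\mathbb T^d\setminus W_\rho[0,t]$.

Capacity refers to the Green function $G(x,y)=\kappa_d^{-1}|x-y|^{2-d}$, where $\kappa_d=2\pi^{d/2}/\Gamma(d/2-1)$. The unit ball has capacity $\kappa_d$. We write $V_d$ for its volume and $\lambda_d$ for its principal Dirichlet eigenvalue for $-\frac12\Delta$. Put
$$\gamma=\frac d{d-2},\qquad \varphi=\Big(\frac{\gamma\log t}{\kappa_d\,t}\Big)^{1/(d-2)},\qquad u=t\rho^{d-2}.$$

Let $\kappa^*$ be the supremum of the capacities of connected subsets of $\mathbb R^d$ that project into $\Omega$. Let $V$ be the largest volume of a component of $\Omega$, and let $\lambda(\Omega)$ be the principal Dirichlet eigenvalue. We normalise these as
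$$X_t=\frac{\kappa^*}{\kappa_d\varphi^{d-2}},\qquad Y_t=\Big(\frac V{V_d\varphi^d}\Big)^{(d-2)/d},\qquad Z_t=\Big(\frac{\lambda_d}{\varphi^2\lambda(\Omega)}\Big)^{(d-2)/2}.$$
All three are non-increasing in $\rho$. We say that a family $\xi_t$ satisfies **(LDP)** if

- (a) for $x<1$, $P(\xi_t\le x)$ decays faster than every power of $t$;
- (b) for $x>1$, $P(\xi_t>x)=t^{-\gamma(x-1)+o(1)}$.

This is equivalent to the large deviation principle on $[0,\infty]$ with speed $\log t$ and rate function $\gamma(x-1)$ for $x\ge1$ and $\infty$ for $x<1$.

### Previous results

The main theorem of Goodman and den Hollander [GH, Theorem 1.1] and its Corollaries 1.6–1.7 give (LDP) for $X_t,Y_t,Z_t$ when $\varphi/(\log t)^{1/d}\ll\rho\ll\varphi$. In terms of $u$, this condition is
$$(\log t)^{2/d}\ll u\ll\log t. \tag{1}$$
The lower restriction comes from a union bound over all lattice animals. In §§1.6.2–1.6.3 they pose three problems, for which I know of no earlier solution.

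1. Can the lower restriction be relaxed to $u\to\infty$, or even to $u$ a large constant?
2. They conjecture that $Z_t$ satisfies (LDP) for $d=3$ and $\rho=0$. Van den Berg, Bolthausen and den Hollander conjectured the corresponding asymptotics of $E\lambda(\Omega)$, of order $(t/\log t)^2$ [BBH1, Conjecture 1.5]. They later proved a lower bound of order $t^{4/5}$ [BBH2].
3. They conjecture that the capacity of the vacant cluster of random interlacements has an exponential tail at large intensity. Sharp connectivity bounds are now known [PT, DGRST, GRS]. For Gaussian free field level sets, Panagiotis and Severo [PS] proved an exponential capacity tail by multiscale coarse-graining, with a non-explicit rate.

### New results

**Theorem 1.** *Let $\rho=o(\varphi)$.*

*(i) The following are equivalent: $X_t$ satisfies (LDP); $X_t\to1$ in probability; $u\to\infty$.*

*(ii) There are $c,C,u_0>0$, depending only on $d$, such that if $u_0\le u=o((\log t)^{2/d})$, then*
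$$P\Big(\frac c{\sqrt u}\le X_t-1\le\frac C{\sqrt u}\Big)\to1 .$$

*(iii) Let $u\to\infty$. Then $Y_t$ satisfies (LDP). The probability that some component of $\Omega$ has diameter above $\varphi\log^2t$ decays faster than every power of $t$. For $0<x<1$, the number of components that contain a ball of radius $\rho$ and have capacity at least $x\kappa_d\varphi^{d-2}$ is $t^{\gamma(1-x)+o(1)}$ in probability.*

For the eigenvalue one can take much smaller radii. Let $\omega(\varepsilon)$ equal $1$ if $d=3$, $\log(1/\varepsilon)$ if $d=4$, and $\varepsilon^{4-d}$ if $d\ge5$.

**Theorem 2.** *If $\rho=o(\varphi)$ and $\omega(\rho/\varphi)=o(\log t)$, then $Z_t$ satisfies (LDP). This includes the case $d=3$, $\rho=0$, in which also $\varphi^2E\lambda(\Omega)\to\lambda_3=\pi^2/2$.*

The last statement is Conjecture 1.5 of [BBH1] in our normalisation.

**Theorem 3.** *Let $\mathcal C$ be the cluster of $0$ in the vacant set of random interlacements on $\mathbb Z^d$ at level $u$. Let $u_*$ be the critical level and $\operatorname{cap}$ the random walk capacity. For every $u>u_*$ there are $c_u,C_u>0$ such that*
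$$P(\operatorname{cap}\mathcal C\ge s)\le C_ue^{-c_us}\qquad(s\ge1).$$
*Moreover, with $C=C(d)$, for all $u>1$ and $s\ge1$,*
$$e^{-u(s+1)}\le P(\operatorname{cap}\mathcal C\ge s)\le2e^{-(u-C\sqrt u)s}. \tag{2}$$

**Conventions.** Constants $c,C$ depend only on $d$ unless indicated. The sup norm is $\|\cdot\|$, and sites are $*$-adjacent if their sup distance is $1$. The hitting time of $F$ is $H_F$. By translation invariance we may take $W(0)$ uniform under $P$. Estimates on the torus are for large $t$.

## 2. Skeletons of connected sets

For compact $K$, let $e_K$ be the equilibrium measure and $h_K=Ge_K$ the equilibrium potential. The energy form $\mathcal E(\mu,\nu)=\iint G\,d\mu\,d\nu$ is positive definite. We write $\mathcal E(\mu)=\mathcal E(\mu,\mu)$.

**Lemma 2.1.** *Let $K\subset K'$ be compact, and let $\sigma\neq0$ be a difference of finite-energy measures on $K'$. Then*
$$\operatorname{Cap}K'-\operatorname{Cap}K\ge\Big(\int(1-h_K)\,d\sigma\Big)^2\Big/\mathcal E(\sigma).$$
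*The same holds for random walk capacity on $\mathbb Z^d$.*

*Proof.* We have $\mathcal E(e_{K'}-e_K)=\operatorname{Cap}K'-\operatorname{Cap}K$ and $\mathcal E(e_{K'}-e_K,\sigma)=\int(1-h_K)\,d\sigma$. Apply Cauchy–Schwarz. ∎

Define the *cost* of a finite non-empty set $S\subset\mathbb Z^d$ by
$$\mathcal L(S)=\min_{\mathcal T}\sum_{\{x,y\}\in\mathcal T}\log(2\|x-y\|),$$
where $\mathcal T$ runs over the spanning trees of the complete graph on $S$.

**Lemma 2.2.** *At most $2e^{Cy}$ sets $S$ contain a given site and have $\mathcal L(S)\le y$.*

*Proof.* Choose $C$ with $\sum_{z\ne0}(2\|z\|)^{-C}\le1/8$. Root an optimal tree at the given site. A set of $n+1$ sites is then determined by one of at most $4^n$ rooted plane trees, together with $n$ displacement vectors. Hence $\sum_Se^{-C\mathcal L(S)}\le\sum_n4^n8^{-n}=2$. ∎

The next construction is a version of the binary tree embedding used by Ráth [R].

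**Lemma 2.3.** *Let $K\subset\mathbb Z^d$ be $*$-connected. Suppose it contains $x$ and a site at sup distance at least $4^n$ from $x$. Then there is a set $T$ with $x\in T\subset K$ and $|T|=2^n$ such that:*

- *$T$ lies within sup distance $4^n-1$ of $x$, and its sites are at mutual sup distance at least $3$;*
- *$\mathcal L(T)\le C2^n$;*
- *$\sum_{z\in T\setminus\{y\}}\|y-z\|^{-1}\le2$ for every $y\in T$.*

*Proof.* Put $T_0(x)=\{x\}$. To construct $T_{j+1}(x)$, use connectedness to choose $x'\in K$ with $\|x-x'\|=3\cdot4^j$. Both $x$ and $x'$ satisfy the hypothesis at level $j$. Put $T_{j+1}(x)=T_j(x)\cup T_j(x')$.

The two halves are at distance at least $4^j+2$, so the sum in the statement grows by at most $2^j/4^j$ at this step. Joining the halves by the edge $\{x,x'\}$ gives
$$\mathcal L(T_n)\le\sum_{j<n}2^{n-1-j}\log(6\cdot4^j)\le C2^n.\qquad∎$$

We now treat two settings together.

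- *Continuum setting.* Put $[S]=S+[-\frac12,\frac12]^d$ and $\operatorname{cap}S=\operatorname{Cap}[S]$. Let $\nu_S$ be Lebesgue measure on $[S]$, and let $K^+$ be the set of sites within sup distance $1$ of $K$.
- *Lattice setting.* Put $[S]=S$, and let $\operatorname{cap}$ be random walk capacity. Let $\nu_S$ be counting measure on $S$, and put $K^+=K$.

In both settings the set $T$ of Lemma 2.3 satisfies
$$\mathcal E(\nu_T)\le C|T|,\qquad\text{and hence}\qquad\operatorname{cap}T\ge c|T|. \tag{3}$$
It follows that every finite $*$-connected $K$ satisfies
$$\operatorname{diam}K\le C(\operatorname{cap}K)^2. \tag{4}$$

**Theorem 2.4 (skeletons).** *In either setting, let $K\subset\mathbb Z^d$ be finite and $*$-connected, let $x_0\in K$, and let $0<\varepsilon<1$. There is a set $S$ with $x_0\in S\subset K^+$ and*
$$\operatorname{cap}S\ge(1-\varepsilon)\operatorname{cap}K,\qquad\mathcal L(S)\le C\varepsilon^{-1}\operatorname{cap}K .$$

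*Proof.* We build $S$ greedily, with bookkeeping as in the Frank–Wolfe algorithm. Each step adds a whole binary tree, whose gain in capacity pays for the cost of its location.

Put $s=\operatorname{cap}K$ and $S_0=\{x_0\}$, and write $\delta_k=1-(\operatorname{cap}S_k)/s$. Stop when $\delta_k\le\varepsilon$. Otherwise let $f=1-h_{[S_k]}\ge0$. Since
$$\int h_{[S_k]}\,de_{[K]}=\int h_{[K]}\,de_{[S_k]}\le\operatorname{cap}S_k,$$
some point $p\in[K]$ has $f(p)\ge\delta_k$.

There is then a site $x\in K^+$ with $\int f\,d\nu_{\{x\}}\ge c\delta_k$. In the lattice setting take $x=p$. In the continuum setting $f$ is subharmonic, so its mean over $B(p,1)$ is at least $\delta_k$, and this ball is covered by $3^d$ cubes centred in $K^+$. In both cases $x\notin S_k$.

Let $D\ge1$ be the sup distance from $x$ to $S_k$. Let $n\ge0$ be maximal with $4^n\le\max(1,D/4)$. Lemma 2.3, applied to $K^+$, $x$ and $n$, gives a set $T_k$. Put $S_{k+1}=S_k\cup T_k$. Since $D<16\cdot4^n$,
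$$\mathcal L(S_{k+1})\le\mathcal L(S_k)+\mathcal L(T_k)+\log(2D)\le\mathcal L(S_k)+C|T_k|.$$

We also have $\int f\,d\nu_{T_k}\ge c\delta_k|T_k|$. For $n=0$ this is the choice of $x$. For $n\ge1$ it follows from Harnack's inequality, because $f$ is harmonic within sup distance $D-1$ of $x$, while $[T_k]$ lies within sup distance $D/4$. Lemma 2.1 and (3) now give
$$s(\delta_k-\delta_{k+1})\ge c\,\delta_k^2\,|T_k|.$$

The procedure stops because $K^+$ is finite. At every step except the last, $\delta_{k+1}>\varepsilon$, so
$$|T_k|\le Cs\,(\delta_{k+1}^{-1}-\delta_k^{-1}).$$
These bounds sum to at most $Cs/\varepsilon$. At the last step, (3) gives $|T_k|\le C\operatorname{cap}K^+\le C3^ds$. Hence the final set has cost at most $Cs/\varepsilon$. ∎

## 3. Upper bounds on the torus

For compact $F\subset\mathbb T^d$, let $\lambda_F$ be the principal Dirichlet eigenvalue of $\mathbb T^d\setminus F$. We identify sets of diameter at most $1/4$ with subsets of $\mathbb R^d$.

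**Lemma 3.1.** *Let $\mu\ne0$ be a measure on $F$ with $\int\kappa_d^{-1}\operatorname{dist}(x,y)^{2-d}\mu(dy)\le M$ for all $x\in\mathbb T^d$. Then*
$$P(H_F>t)\le e^{-\lambda_Ft},\qquad\lambda_F^{-1}\le\sup_xE_xH_F\le\frac M{\mu(F)}+C. \tag{5}$$
*If $F$ is a finite union of balls or cubes and $\operatorname{diam}F\le1/4$, then*
$$\sup_xE_xH_F\le\frac1{\operatorname{Cap}F}+C,\qquad P_x(H_F\le3)\le\frac{C\operatorname{Cap}F}{\operatorname{dist}(x,F)^{d-2}}. \tag{6}$$

*Proof.* The first inequality in (5) is the spectral theorem. The second holds because the killed Green operator is symmetric and has $L^\infty$ norm $\sup_xE_xH_F$.

The torus Green function satisfies $\frac12\Delta G_{\mathbb T}(\cdot,y)=1-\delta_y$. Choose its additive constant so that
$$0\le G_{\mathbb T}(x,y)-\kappa_d^{-1}\operatorname{dist}(x,y)^{2-d}\le C.$$
Then $v=G_{\mathbb T}\mu$ satisfies $0\le v\le M+C\mu(F)$, and $\frac12\Delta v=\mu(F)$ off $F$. Optional stopping gives the last inequality in (5).

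For (6), take $\mu=e_F$. If $\operatorname{dist}(x,F)\le1/4$, the torus distances from $x$ to points of $F$ are Euclidean. Otherwise they exceed $1/4$. So we may take $M=1+C\operatorname{Cap}F$. Finally, $v$ is continuous and $v\ge1$ on $F$, so optional stopping gives $P_x(H_F\le3)\le v(x)+3\operatorname{Cap}F$. ∎

Use the continuum setting, and put $a=1/\lceil2\sqrt d/\rho\rceil$. Call $z\in\mathbb Z^d$ *free* if the cube $a[\{z\}]$ meets the periodic lift of $\Omega$. If $K$ consists of free sites, then $W[0,t]$ avoids the projection of $a[K^+]$, because $2a\sqrt d\le\rho$.

For $x>0$ put $s=x\kappa_d(\varphi/a)^{d-2}$. Let $N(x)$ count the sites, modulo $a^{-1}\mathbb Z^d$, whose free $*$-cluster contains a finite set of capacity at least $s$.

**Proposition 3.2.** *If $2\le u=o(\log t)$, then, uniformly for $x$ in compact subsets of $(0,\infty)$,*
$$EN(x)\le Ct^{\gamma(1-x+C_1x/\sqrt u)},\qquad C_1=C_1(d).$$
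*If $N(x)=0$, then $Y_t\le X_t\le x$ and all components of $\Omega$ have diameter at most $\varphi\log^2t$.*

*Proof.* We have $ta^{d-2}s=\gamma x\log t$ and $s\asymp x(\log t)/u\to\infty$.

Suppose $z$ is counted by $N(x)$. Adding sites one at a time gives a free $*$-connected set $K\ni z$ with $s\le\operatorname{cap}K\le2s$. By (4), the diameter of $a[K^+]$ is at most $Cas^2=o(\varphi\log^2t)$.

Apply Theorem 2.4 with $\varepsilon=u^{-1/2}$. It gives a set $S\ni z$ such that $a[S]$ is avoided by $W[0,t]$, has diameter at most $1/4$, and
$$\operatorname{cap}S\ge(1-\varepsilon)s,\qquad\mathcal L(S)\le Cs/\varepsilon\le Cx(\log t)/\sqrt u.$$
By Lemma 2.2 there are at most $2t^{Cx/\sqrt u}$ such sets. By (5), (6) and $t\varphi^{2(d-2)}\to0$, each is avoided with probability at most $2t^{-\gamma x(1-\varepsilon)}$. There are $a^{-d}\le Ct^\gamma$ choices of $z$. This proves the bound on $EN(x)$.

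If $N(x)=0$, then by (4) every free cluster is finite, with capacity below $s$ and diameter at most $Cs^2$. Every connected subset of the lift of $\Omega$ is covered by the cubes of one such cluster. This gives $X_t\le x$ and the diameter bound. The inequality $Y_t\le X_t$ then follows from the isocapacitary inequality
$$\operatorname{Cap}A\ge\kappa_d(\operatorname{Vol}A/V_d)^{(d-2)/d}.\qquad∎ \tag{7}$$

The remaining bounds in (LDP) come from monotonicity. For any $\rho=o(\varphi)$, the larger radius $\max(\rho,\varphi(\log t)^{-1/(2d)})$ satisfies (1). Therefore [GH] gives:

> **(M)** For every $\rho=o(\varphi)$, each of $X_t,Y_t,Z_t$ satisfies (a) and the lower bound in (b).

**Proof of Theorem 1(iii), and of (LDP) in (i).** Let $u\to\infty$. Proposition 3.2 and (M) give (LDP) for $X_t$ and $Y_t$. Taking $x$ arbitrarily large gives the diameter bound.

Each component counted in (iii) contains a grid cube $a[\{z\}]$, and $z$ is counted by $N(x)$. Markov's inequality therefore gives the upper bound on their number.

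For the lower bound, let $x<x'<1$. By [GH, Corollary 1.5], the maximal number of disjoint balls of capacity $x'\kappa_d\varphi^{d-2}$ that avoid $W[0,t]$ is $t^{\gamma(1-x')+o(1)}$ in probability. After their radii are reduced by $\rho$, these balls lie in components of the required kind. By the diameter bound, each component contains at most $t^{o(1)}$ of them. Now let $x'\downarrow x$. ∎

**Proof of the upper bound in Theorem 1(ii).** Take $x=1+(2C_1+1)/\sqrt u$, which is at most $2$ if $u_0$ is large. Then $P(X_t>x)\le Ct^{-\gamma/\sqrt u}\to0$. ∎

## 4. The matching lower bound

**Proposition 4.1.** *If $1\le u=o((\log t)^{2/d})$, then $P(X_t\ge1+c/\sqrt u)\to1$.*

This proves the lower bound in Theorem 1(ii), and it also completes (i). Indeed, suppose $u\le u_1$ along a sequence of times tending to infinity, with $u_1\ge1$. Comparison with the radius $(u_1/t)^{1/(d-2)}$ gives $P(X_t\ge1+c/\sqrt{u_1})\to1$ along that sequence. So $X_t\not\to1$ in probability, and (LDP) fails.

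The idea of the proof is that, given that $W$ avoids a ball, the sausage is sparse in a surrounding shell of relative thickness $c/\sqrt u$. The component of the ball then extends across that shell.

### Step 1: an avoided ball

Let $b\in(0,1)$ be a small constant, fixed below. The constants $C$ in Steps 2 and 3 do not depend on $b$, nor on the integer $L$ introduced in Step 3. Define $r,\theta,R,\ell$ by
$$t\kappa_dr^{d-2}=\gamma\log t-\sqrt{\log t},\qquad\theta=\frac b{\sqrt u},\qquad R=\frac r\rho,\qquad\ell=\lfloor\theta R\rfloor .$$
Since $\theta R\asymp b\,(u^{-d/2}\log t)^{1/(d-2)}$, we have $\ell\to\infty$. Put
$$B=B(0,r),\qquad\lambda=\lambda_B,\qquad\mathcal A=\{H_B>t+3\},\qquad p=e^{-t\operatorname{Cap}B}=t^{-\gamma}e^{\sqrt{\log t}}.$$
We claim that
$$P(\mathcal A)\sim e^{-\lambda t}\sim p. \tag{8}$$

Lemma 3.1 gives $P(\mathcal A)\le e^{-\lambda t}\le(1+o(1))p$. For the converse, let
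$$f=\min\Big\{1,\frac{1-h_B}{1-(4r)^{d-2}}\Big\},$$
which equals $1$ outside $B(0,1/4)$ and so defines a function on the torus. Then $\|f\|_2^2=1-O(r^{d-2})$ and $\frac12\|\nabla f\|_2^2=(1+O(r^{d-2}))\operatorname{Cap}B$. Write $P^B_s$ for the semigroup killed on $B$. Jensen's inequality for the spectral measure of $f$ gives
$$P(\mathcal A)\ge\langle f,P^B_{t+3}f\rangle\ge\|f\|_2^2\exp\Big(-(t+3)\frac{\|\nabla f\|_2^2}{2\|f\|_2^2}\Big)\sim p .$$
This proves (8). In particular $\lambda\le1$.

### Step 2: estimates in the shell

Let $U=B(0,(1+6\theta)r)$ and $B'=B(0,r-2\rho)$. For $y\in U$ and $s>0$,
$$P_y(H_B>s)\le P_y(H_{B'}>s)\le C\theta(1+s^{-1/2}). \tag{9}$$
Indeed, the lifted motion never hits $B'$ with probability at most $C\theta$, since $\rho/r\le\theta$. It hits $B'$ after time $s$ with probability at most $E_y[r/|W(s)|]\le Cr/\sqrt s$, and $r\le\theta$.

The torus heat kernel at time $1$ is bounded, and $P^B_s$ has $L^2$ norm $e^{-\lambda s}$. So the killed kernel satisfies $p^B_s\le Ce^{-\lambda s}$ for $s\ge2$. Using (9) at time $1$, we get
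$$p^B_s(y,\cdot)\le C\theta e^{-\lambda s}\quad(y\in U,\ s\ge3),\qquad\int p^B_s(y,\cdot)\,dy\le Ce^{-\lambda s}\quad(s\ge0). \tag{10}$$

For $z\in\mathbb Z^d$ let $B_z=B(\rho z,d\rho)$. If $F$ is a union of $N$ such balls with $|z|\le R+5\ell$, then
$$P(H_F\le1,\ H_F<H_B)\le CN\theta\rho^{d-2}. \tag{11}$$
To see this, note that $W(H_F)\notin B$ on this event. With conditional probability at least $c$, the motion then stays within distance $\rho$ of that point for time $\rho^2$. During this time it avoids $B'$ and lies in the $\rho$-neighbourhood $F_\rho\subset U$. By symmetry of the killed kernel and (9),
$$c\rho^2P(H_F\le1,\,H_F<H_B)\le\int_0^2\!\!\int_{F_\rho}P_y(H_{B'}>s)\,dy\,ds\le CN\theta\rho^d .$$

### Step 3: a conditional Peierls estimate

Call $z$ *closed* if $W[0,t]$ meets $B_z$, and *open* otherwise. If $z$ is open, then $\rho[\{z\}]\subset\Omega$.

**Lemma 4.2.** *Let $b$ be small enough, and let $|z|\le R+4\ell$. Conditionally on $\mathcal A$, the probability that a closed $*$-path in the plane $z+\mathbb Ze_1+\mathbb Ze_d$ joins $z$ to a site at sup distance $\ell-1$ is at most $Ce^{-c\sqrt\ell}$.*

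*Proof.* We use planar frames, as in [R]. Fix an integer $L\ge4d$. Let $n$ be maximal with $4^n\le\ell/(2L)$, and put $m=2^n$.

Map each site $y$ of the path to a lattice point nearest to $(y-z)/L$. The image is $*$-connected, and Lemma 2.3 gives a subset $T\ni0$ of it with $|T|=m$. By Lemma 2.2 there are at most $2e^{C_2m}$ possible sets $T$, where $C_2=C_2(d)$.

For $w\in T$, let the *frame* $F_w$ be the union of the $8L$ balls $B_y$ with $y$ in the plane and $\|y-z-Lw\|=L$. These sites satisfy $|y|\le R+5\ell$. The path comes within sup distance $L/2$ of $z+Lw$ and has sup-norm diameter above $2L$, so it visits one of these sites. Hence $W[0,t]$ meets all $m$ frames. We bound the probability of this for fixed $T$.

Let $\eta_L$ be the capacity of the $(d/L)$-neighbourhood of the boundary of a planar square of side $2$. Segments are polar, so $\eta_L\to0$ as $L\to\infty$. We have $\operatorname{Cap}F_w\le\eta_L(L\rho)^{d-2}$ and $\operatorname{dist}(F_w,F_{w'})\ge L\rho\|w-w'\|/6$.

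Let $y\in F_w$, and let $F'$ be a union of other frames. By (6) and Lemma 2.3, $P_y(H_{F'}\le3)\le C\eta_L$. Put $\beta=m/t\le1$. Splitting time into unit intervals and using (10) and (11) gives
$$E_y\big[e^{(\lambda-\beta)H_{F'}};\,H_{F'}<H_B\big]\le C\eta_L+C\sum_{j\ge3}e^{-\beta j}\,\theta\cdot Lm\theta\rho^{d-2}\le q,$$
where $q=C(\eta_L+Lb^2)$. Here we used $m\theta^2\rho^{d-2}/\beta=b^2$. In the same way, for the union $F$ of all frames and a uniform starting point,
$$E\big[e^{(\lambda-\beta)H_F};\,H_F<H_B\big]\le CL\theta u.$$

Let $\tau$ be the first time by which all $m$ frames have been visited. The strong Markov property, applied at each first visit to a new frame, gives
$$E\big[e^{(\lambda-\beta)\tau};\,\tau<H_B\big]\le CL\theta u\,q^{m-1}.$$
If $\tau\le t$, then by (10) the probability of avoiding $B$ from time $\tau$ to time $t+3$ is at most $C\theta e^{-\lambda(t-\tau)}$. Therefore
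$$P(\{\tau\le t\}\cap\mathcal A)\le C\theta e^{-\lambda t}e^{\beta t}\,L\theta u\,q^{m-1}\le Ce^{-\lambda t}(eq)^m .$$

Choose $L$ large, and then $b$ small, so that $e^{C_2+1}q\le1/2$. Summing over $T$ and using (8) bounds the conditional probability by $C2^{-m}$. Since $m\ge c\sqrt{\ell/L}$, the lemma follows. ∎

### Step 4: the gain in capacity

In this step lengths are measured in units of $\rho$. For $\xi\in\ell\mathbb Z\times\mathbb Z^{d-2}$ with $|\xi|\le R/4$, put $z_\xi=(\xi,\lfloor\sqrt{R^2-|\xi|^2}\rfloor)$. Consider the planar rectangles
$$\{z_\xi+ie_1+je_d:\ 0\le i<\ell,\ |j|\le3\ell\}.$$
They are disjoint, and there are at least $cR^{d-1}/\ell$ of them. By Taylor expansion,
$$|z_\xi+ie_1+je_d|=R+n_1i+n_dj+O(1+b\ell),\qquad|n_1|\le\tfrac14,\quad0.96\le n_d\le1 .$$
Fix $b$ small enough for Lemma 4.2 and for the following to hold:

- every rectangle lies in $B(0,R+4\ell)$;
- its bottom row lies in $B_0=B(0,R-1)$;
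- the unit cubes of its top $\ell$ rows lie in $\{R+\ell\le|y|\le R+4\ell\}$.

Call a rectangle *good* if an open nearest-neighbour path crosses it from bottom to top. Otherwise, by planar duality, a closed $*$-path crosses it from left to right. By Lemma 4.2, the conditional probability of this is at most $C\ell e^{-c\sqrt\ell}\to0$. Let $\mathcal G$ be the event that $\mathcal A$ holds and at least half of the rectangles are good. Markov's inequality and (8) give $P(\mathcal G)\sim p$.

On $\mathcal G$, the ball $B_0$ and the unit cubes of the open crossings form a connected set $K$ with $\rho K\subset\Omega$. In each good rectangle choose one site of a crossing in each of the top $\ell$ rows. Let $A$ be the set of chosen sites, so that $|A|\ge cR^{d-1}$.

A ball of radius $k\ge1$ meets at most $Ck^{d-2}(1+k/\ell)$ rectangles, and contains at most $C\min(k,\ell)$ chosen sites from each. So it contains at most $Ck^{d-1}$ sites of $A$.

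With $R_0=R-1$, the Green function of the exterior of $B_0$ is
$$G_0(x,y)=\kappa_d^{-1}\Big[|x-y|^{2-d}-\Big(|x-y|^2+\frac{(|x|^2-R_0^2)(|y|^2-R_0^2)}{R_0^2}\Big)^{(2-d)/2}\Big].$$
For $x,y\in[A]$, this is at most $C\min(|x-y|^{2-d},\ \ell^2|x-y|^{-d})$. Summing over dyadic distances gives $\iint G_0\,d\nu_A\,d\nu_A\le C\ell|A|$.

Let $\sigma$ be $\nu_A$ minus its balayage onto $B_0$. Then
$$\mathcal E(\sigma)=\iint G_0\,d\nu_A\,d\nu_A,\qquad\int(1-h_{B_0})\,d\sigma=\int(1-h_{B_0})\,d\nu_A\ge c\theta|A|.$$
Lemma 2.1 and $1/R=o(\theta)$ give
$$\operatorname{Cap}K\ge\kappa_d(R-1)^{d-2}+c\theta^2|A|/\ell\ge\kappa_dR^{d-2}(1+c'\theta).$$
Finally, $(r/\varphi)^{d-2}=1-O((\log t)^{-1/2})=1-o(\theta)$. Hence $X_t\ge1+c/\sqrt u$ on $\mathcal G$, and also on every translate of $\mathcal G$.

### Step 5: second moment

Choose $J\ge t^\gamma(\log t)^{-C}$ points of the torus at mutual distance at least $\varphi\log^2t$. Then $Jp\to\infty$. Let $\mathcal A_i$ and $\mathcal G_i$ be the translates of $\mathcal A$ and $\mathcal G$ to these points.

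For $i\ne j$, apply (5) to the sum of the equilibrium measures of the two balls. We may take $M=1+C(\log t)^{-2}$. Hence, uniformly in $i\ne j$,
$$P(\mathcal G_i\cap\mathcal G_j)\le P(\mathcal A_i\cap\mathcal A_j)\le(1+o(1))p^2 .$$
So $\Sigma=\sum_i1_{\mathcal G_i}$ has $E\Sigma\sim Jp$ and $E\Sigma^2\le(1+o(1))(Jp)^2$. Thus $P(\Sigma>0)\to1$. This proves Proposition 4.1 and completes Theorem 1. ∎

## 5. Proof of Theorem 2

By (M), we only need the upper bound in (b). We classify cubes by the capacity of the obstacle they contain, as in Sznitman's enlargement of obstacles [S1].

Fix $\varepsilon>0$. Tile the torus by closed cubes of side $a=1/\lceil1/(\varepsilon\varphi)\rceil$. Call a tile $Q$ *blocked* if
$$\operatorname{Cap}(W_\rho[0,t]\cap3Q)\ge\delta a^{d-2},$$
where $3Q$ is the concentric cube of side $3a$. Write $\omega=\omega(\rho/a)$, so that $\omega=o(\log t)$.

**Lemma 5.1.** *For each $\zeta\in(0,1)$ there is $\delta=\delta(\zeta,d)>0$ with the following property. For fixed $\varepsilon$ and $n$, uniformly over unions $A$ of at most $n$ tiles with $\operatorname{diam}A\le1/4$,*
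$$P(\text{no tile of }A\text{ is blocked})\le t^{o(1)}e^{-(1-\zeta)t\operatorname{Cap}A}.$$

*Proof.* Let $\tau_1=H_A$, and let $\tau_{i+1}$ be the first visit to $A$ after time $\tau_i+1$. Trial $i$ occupies the interval $[\tau_i,\tau_i+1]$. Choose a tile $Q$ of $A$ containing $W(\tau_i)$, and put
$$K=W_\rho[0,\tau_i]\cap3Q,\qquad K'=W_\rho[0,\tau_i+1]\cap3Q.$$
The trial *succeeds* if $\operatorname{Cap}K\ge\delta a^{d-2}$ or $\operatorname{Cap}K'-\operatorname{Cap}K\ge\delta a^{d-2}/\omega$.

We first show that, for small $\delta$, a trial fails with probability at most $\zeta/4$ given the past at time $\tau_i$. We may assume $\operatorname{Cap}K<\delta a^{d-2}$. Lift the motion to $\mathbb R^d$. Let $\nu$ be the average over $s\in[\alpha a^2,2\alpha a^2]$ of the uniform probability measure on $B(W(\tau_i+s),\rho)$, read as a point mass if $\rho=0$.

Choose $\alpha=\alpha(\zeta,d)<1$ so that, with probability at least $1-\zeta/8$, the motion stays within distance $a/2$ of $W(\tau_i)$ for time $2\alpha a^2$. On this event $\nu$ is carried by $K'$.

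Brownian motion in $\mathbb R^d$ satisfies $\sup_yE\,G(W(s),y)\le Cs^{1-d/2}$. The uniform probability measure on a ball of radius $\rho$ has potential at most $C\rho^{2-d}$. Hence, conditionally on the past,
$$E\int h_K\,d\nu\le C_\alpha a^{2-d}\operatorname{Cap}K\le C_\alpha\delta,$$
$$E\,\mathcal E(\nu)\le\frac{C_\alpha}{a^2}\int_0^{a^2}\max(\sqrt s,\rho)^{2-d}\,ds\le C_\alpha a^{2-d}\omega .$$
Outside an event of probability $C_\alpha\delta$, we therefore have $\int h_K\,d\nu\le1/2$ and $\mathcal E(\nu)\le a^{2-d}\omega/(4\delta)$. If $\nu$ is also carried by $K'$, Lemma 2.1 shows that the trial succeeds. This proves the claim once $C_\alpha\delta\le\zeta/8$.

If no tile of $A$ is blocked, fewer than $m=\lceil n\omega\rceil=o(\log t)$ successful trials are completed by time $t$. Put $\beta=(1-\zeta)/(1/\operatorname{Cap}A+C)$, with $C$ as in (6). Khas'minskii's bound $E_xH_A^j\le j!\,(\sup_yE_yH_A)^j$ gives $E_xe^{\beta H_A}\le1/\zeta$. Also $e^\beta\le2$.

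The time needed to complete the next successful trial thus has conditional exponential moment, with parameter $\beta$, at most
$$\sum_{j\ge1}(2/\zeta)^j(\zeta/4)^{j-1}=4/\zeta .$$
So the probability in the lemma is at most $(4/\zeta)^me^{-\beta t}$. Since $t(\operatorname{Cap}A)^2\to0$, this is the required bound. ∎

Fix $1<x'<x$ and $\zeta\in(0,1)$, and take $\delta$ from Lemma 5.1. Suppose $Z_t>x$. Measure lengths in units of $\varphi$. Then some $f_0\in C_c^\infty(\Omega)$ has Rayleigh quotient below $\Lambda=\lambda_dx^{-2/(d-2)}$.

Let $M$ be large. Let $\chi$ be smooth and supported in $B(0,M)$, with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\le C/M$. Its translates $\chi_y$ satisfy
$$\int\|\chi_yf_0\|_2^2\,dy=\|f_0\|_2^2,\qquad\int\|\nabla(\chi_yf_0)\|_2^2\,dy=\|\nabla f_0\|_2^2+\|\nabla\chi\|_2^2\|f_0\|_2^2 .$$
So there is $f\in C_c^\infty(\Omega)$, supported in a ball of radius $M$, with $\|f\|_2=1$ and $\frac12\|\nabla f\|_2^2\le\Lambda+C/M^2$.

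Maz'ya's capacitary Poincaré inequality [M, Chapter 14] states that, if $f$ vanishes near a compact set $K\subset3Q$, then
$$\operatorname{Cap}K\int_{3Q}f^2\le C\operatorname{Vol}Q\int_{3Q}|\nabla f|^2 .$$
It follows that the integral of $f^2$ over all blocked tiles is at most $C\varepsilon^2/\delta$.

Let $A$ be the union of the unblocked tiles that meet the support of $f$, and put $g=(|f|-M^{-d})_+$. Then $\|g\|_2\ge1-CM^{-d/2}$ and $\|\nabla g\|_2\le\|\nabla f\|_2$. The Chebyshev and Faber–Krahn inequalities give
$$\operatorname{Vol}A+\frac{C\varepsilon^2M^{2d}}\delta\ge\operatorname{Vol}\{g>0\}\ge V_d\Big(\frac{\lambda_d(1-CM^{-d/2})^2}{\Lambda+C/M^2}\Big)^{d/2}.$$
Choose $M$ large and then $\varepsilon$ small, so that this forces $\operatorname{Vol}A\ge V_d(x')^{d/(d-2)}$. This is allowed because $\delta$ does not depend on $\varepsilon$.

In the original units, (7) gives $\operatorname{Cap}A\ge x'\kappa_d\varphi^{d-2}$. The set $A$ consists of a bounded number of tiles and has diameter $O(\varphi)$. So there are $O(\varphi^{-d})=O(t^\gamma)$ possibilities for it. Lemma 5.1 yields
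$$P(Z_t>x)\le t^{\gamma-(1-\zeta)\gamma x'+o(1)}.$$
Letting $\zeta\downarrow0$ and $x'\uparrow x$ proves (LDP).

It remains to treat the mean when $d=3$ and $\rho=0$. Let $0<h\le t^{-2}$. If $\lambda(\Omega)>\lambda_3h^{-2}$, then $W[0,t]$ meets every ball of radius $h$. The motion must then complete at least $ch^{-3}$ successive displacements of size $h$ by time $t$. Their durations are independent copies of $h^2$ times the exit time from the unit ball. A Chernoff bound gives
$$P(\lambda(\Omega)>\lambda_3h^{-2})\le\exp(th^{-2}-ch^{-3})\le\exp(-c'h^{-3}).$$
Thus $E\lambda(\Omega)^2\le Ct^8$. By Cauchy–Schwarz and (a), the event $\{\varphi^2\lambda(\Omega)>2\lambda_3\}$ contributes $o(1)$ to $\varphi^2E\lambda(\Omega)$. Since $\varphi^2\lambda(\Omega)\to\lambda_3$ in probability, the means converge too. ∎

## 6. Proof of Theorem 3

We use the lattice setting. The interlacement set $\mathcal I^u$ is the trace of a Poisson process of trajectories [S2]. Trajectories first enter a finite set $B$ at $z$ with intensity $u\,e_B(z)$. Given $z$, the forward part is a simple random walk. The backward part is an independent walk conditioned not to return to $B$. In particular, $P(\mathcal I^u\cap B=\emptyset)=e^{-u\operatorname{cap}B}$.

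**Proof of (2).** Adding a site increases capacity by at most $1$. So there is a connected set containing $0$ with capacity in $[s,s+1]$, which gives the lower bound.

If $\operatorname{cap}\mathcal C\ge s$, then $\mathcal C$ contains such a set. Theorem 2.4 and Lemma 2.2 give
$$P(\operatorname{cap}\mathcal C\ge s)\le2\exp\big(Cs/\varepsilon-(1-\varepsilon)us\big).$$
Take $\varepsilon=u^{-1/2}$. ∎

This already proves the conjecture in [GH]. To reach every $u>u_*$, fix $v\in(u_*,u)$. We use the sharpness theorem [DGRST, Theorem 1.2(i)]: at level $v$, the probability of a vacant path from $0$ to distance $R$ is at most $C_ve^{-R^c}$.

For $x\in\mathbb Z^d$ and an integer $L\ge1$, let $B_x=\{y:\|y-Lx\|\le2L\}$. Say that a set *blocks* $B_x$ if it meets every nearest-neighbour path in $B_x$ from $\{\|y-Lx\|\le L\}$ to $\{\|y-Lx\|=2L\}$. By sharpness, $\mathcal I^v$ blocks $B_x$ with probability tending to $1$ as $L\to\infty$.

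Call a finite set $S$ *$\eta$-sparse* if $\sum_{y\in S\setminus\{x\}}\|x-y\|^{2-d}\le\eta$ for every $x\in S$.

**Lemma 6.1.** *There are $\eta>0$ and $p_L\to0$, depending on $u$ and $d$, such that every $\eta$-sparse $S$ satisfies*
$$P(\mathcal I^u\text{ blocks none of the boxes }B_x,\ x\in S)\le p_L^{|S|}.$$

*Proof.* We use sprinkling, in the manner of [S2]. Let $M$ be a large integer, $\eta=(4M)^{2-d}$, and $U_x=\{y:\|y-Lx\|\le ML\}$. Sites of $S$ are at mutual distance at least $4M$, so $U_x$ meets no other box. Let $\bar e_x$ be the normalised equilibrium measure of $B_x$.

The standard estimates for hitting probabilities and harmonic measure [LL, §6.5] give an $\varepsilon=CM^{2-d}$ such that a walk started on the outer boundary of $U_x$:

- hits $\bigcup_{x'\in S}B_{x'}$ with probability at most $\varepsilon$;
- first enters $B_x$ at $z$ with probability at most $\varepsilon\,\bar e_x(z)$, for every $z$.

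Choose $M$ so that $v(1-\varepsilon)^{-2}<u(1-\varepsilon)^2$. An *excursion* is a walk started from $\bar e_x$ and stopped on leaving $U_x$.

Consider the trajectories at level $u$ that hit $B_x$ and no other box indexed by $S$. These collections are independent for different $x$. Apply the first estimate to the backward and forward parts when they leave $U_x$. It shows that the initial excursions of these trajectories dominate a Poisson process of excursions with mean number $u(1-\varepsilon)^2\operatorname{cap}B_x$. It suffices to show that this Poisson process blocks $B_x$ with probability tending to $1$.

The set $\mathcal I^v\cap B_x$ is produced by a Poisson number of walks started from $\bar e_x$, with mean $v\operatorname{cap}B_x$. We generate their successive passages from $B_x$ to the exit of $U_x$ from one i.i.d. sequence of excursions. Each walk begins with the next unused term. After each passage, with probability $\varepsilon$, we offer it the next unused term. It accepts with probability equal to the entrance probability at that term's starting point $z$, divided by $\varepsilon\bar e_x(z)$. If there is no offer, or the offer is rejected, the walk never returns.

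By the second estimate this procedure is well defined and has the correct law. The numbers of terms used by the walks are dominated by independent geometric variables of mean $(1-\varepsilon)^{-1}$.

As $L\to\infty$ we have $\operatorname{cap}B_x\to\infty$. By the law of large numbers, the first $v(1-\varepsilon)^{-2}\operatorname{cap}B_x$ terms cover $\mathcal I^v\cap B_x$, and so block $B_x$, with probability tending to $1$. Our Poisson process has more terms than this with probability tending to $1$. ∎

Every finite set $S$ contains an $\eta$-sparse subset of size at least $c\eta\operatorname{cap}S$. We use the random extraction of Asselah and Schapira [AS]. Keep each $y\in S$ independently with probability $c\eta\,e_S(y)$. Since $\sum_{y\ne x}\|x-y\|^{2-d}e_S(y)\le C$, Markov's inequality shows that, for small $c$, a kept site violates the sparsity condition with conditional probability at most $1/2$. Deleting all violating sites leaves an $\eta$-sparse set of expected size at least $\frac12c\eta\operatorname{cap}S$.

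Now fix $L$, let $s$ be large, and suppose $\operatorname{cap}\mathcal C\ge s$. Let $K_0$ be the image of $\mathcal C$ under $y\mapsto\lfloor y/L\rfloor$. It is connected and contains $0$. Since $\mathcal C$ has sup-norm diameter above $4L$, no box $B_x$ with $x\in K_0$ is blocked.

The lattice Green function satisfies $g(\lfloor y/L\rfloor,\lfloor y'/L\rfloor)\le CL^{d-2}g(y,y')$. Pushing forward the equilibrium measure of $\mathcal C$ therefore gives $\operatorname{cap}K_0\ge s':=cL^{2-d}s$.

Choose a connected set $K$ with $0\in K\subset K_0$ and $s'\le\operatorname{cap}K\le s'+1$. Apply Theorem 2.4 with $\varepsilon=1/2$. There are at most $2e^{Cs'}$ possible skeletons. Each has a fixed $\eta$-sparse subset of size at least $c\eta s'$. By Lemma 6.1,
$$P(\operatorname{cap}\mathcal C\ge s)\le2e^{Cs'}p_L^{\,c\eta s'}.$$
The constants $c,C,\eta$ do not depend on $L$. For $L$ large enough, the right side is at most $2e^{-s'}$. This proves Theorem 3. ∎
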